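\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tra}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\kk{\mathbbm{k}}\def\FF{\mathbb F}\def\ZZ{\mathbb Z}

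\title[Source algebras modulo $p$]{Source algebras, characteristic bisets modulo $p$, and Sasaki's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barker and Gelvin conjectured that the invariant basis of a source algebra is a characteristic biset. We give a formula modulo $p$, valid for every block, for the multiplicities that govern this question. Suppose that $p\geq5$ and that the group involves no $\PSL_p(q)$ with $p\mid q-1$ and no $\PSU_p(q)$ with $p\mid q+1$. We deduce that the conjecture holds modulo $p$, that the basis realizes every morphism of the block fusion system, and that Sasaki's conjecture on block cohomology is true. The first conclusion can fail without the hypothesis: for each odd $p$ it fails for the principal block of a simple linear group.
\end{abstract}

\section{Introduction}

A source algebra has a basis that the defect group permutes from both sides, much as a Sylow subgroup permutes the elements of a finite group. Barker and Gelvin asked how far this resemblance goes. We study the question modulo $p$, where it has a precise answer, and show that for a large class of groups the resemblance is close enough to recover both the fusion system and the cohomology of the block.

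Let $G$ be a finite group and $\kk$ an algebraically closed field of characteristic $p$. Let $b$ be a block of $\kk G$ with defect group $D$, and set $\cB:=\kk Gb$. A source idempotent $\ell\in\cB^D$ determines the source algebra $\cS:=\ell\cB\ell$ and the block fusion system $\cF$ on $D$. Let $X$ be a $(D,D)$-invariant basis of $\cS$. For a morphism $\varphi:P\to D$, put
\[
{}^\varphi\!X^P:=\{x\in X\mid \varphi(u)x=xu\text{ for all }u\in P\},
\]
and write $X^P$ when $\varphi$ is the inclusion.

\begin{conj}[Barker--Gelvin \cite{BG1,BG2}]\label{conj:BG}
The biset $X$ is $\cF$-characteristic.
\end{conj}

Only the stability axiom is in question. It asks that $|{}^\varphi\!X^P|=|X^P|$ for every $\varphi\in\Hom_\cF(P,D)$. This is known when $D$ is normal in $\cF$ \cite[Proposition 1.7]{BG2}, and Cocone\c t and Todea have given reduction theorems \cite{CT1,CT2}. Two consequences of the conjecture are of interest in their own right.

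The first is that $\cS$ be \emph{divisible}: ${}^\varphi\!X^P\neq\emptyset$ for every morphism $\varphi$ of $\cF$. The fusion system could then be read directly from the point-stabilizers of $X$. Divisibility is asserted for all blocks in \cite[\S3]{BG1}. The later paper claims it only for principal blocks, for blocks of $p$-solvable groups, and for constrained $\cF$ \cite[Theorem 1.8]{BG2}.

The second concerns cohomology, for which Linckelmann and Webb introduced characteristic bisets. The biset $X$ induces a transfer map $t_X$ on $H^*(D,\kk)$. The cohomology of the block is the subring $H^*(\cF)$ of $\cF$-stable elements.

\begin{conj}[Sasaki \cite{Sas1,Sas2}]\label{conj:Sasaki}
The image of $t_X$ is $H^*(\cF)$.
\end{conj}

This has been verified for particular defect groups, such as the extraspecial group of order $p^3$ and exponent $p$ \cite{Sas2}.

Behind these questions lie certain multiplicities. Each simple module $V_\gamma$ of the block of $\kk C_G(P)$ selected by $\ell$ gives a local pointed group $P_\gamma$, and we set
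\[
m(P_\gamma):=\dim_\kk\br_P(\ell)V_\gamma .
\]
Conjecture \ref{conj:BG} holds if and only if the function $m$ is $\cF$-invariant (Proposition \ref{prop:equiv}). Our main result places no restriction on the defect group.

\begin{theorem}\label{thm:main}
Let $p\geq5$. Suppose that $G$ involves no $\PSL_p(q)$ with $p\mid q-1$ and no $\PSU_p(q)$ with $p\mid q+1$. Then the following hold for every block of $\kk G$.
\begin{enumerate}
\item The function $m$ is $\cF$-invariant modulo $p$, and for all $\varphi\in\Hom_\cF(P,D)$,
\[
|{}^\varphi\!X^P|\equiv|X^P|\pmod{p\,|C_D(P)|}.
\]
\item The source algebra $\cS$ is divisible.
\item Sasaki's conjecture is true.
\end{enumerate}
\end{theorem}

The classification of finite simple groups enters only through the list of Schur multipliers. We use it to verify the hypothesis of the next statement, which makes sense at every prime.

\begin{theorem}\label{thm:constrained}
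Suppose that $C_\cF(\Omega_1Z(D))$ is constrained. Then conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} hold. If $p$ is odd, so does \textup{(iii)}. If $p=2$, some power of $t_X$ has image $H^*(\cF)$.
\end{theorem}

This covers, for instance, all blocks of symmetric groups and all blocks of simple groups of Lie type in characteristic $p$.

Both theorems rest on a formula that holds for every block. Call $Q_\delta$ \emph{stray} if $Q\lneq D$ and $N_D(Q_\delta)=Q$. A proper subgroup of a $p$-group is never self-normalizing, but a pointed subgroup can be, and this is the only obstruction modulo $p$. Below, $m(P_\gamma,Q_\delta)$ denotes the relative multiplicity.

\begin{theorem}\label{thm:formula}
For every block there is an $\cF$-invariant $\FF_p$-valued function $d$, with $d(P_\gamma)\neq0$ exactly when $V_\gamma$ has height zero, such that
\[
m(P_\gamma)\equiv d(P_\gamma)-\sum_{Q_\delta\ \mathrm{stray}}m(P_\gamma,Q_\delta)\,d(Q_\delta)\pmod p .
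\]
The function $m$ is $\cF$-invariant modulo $p$ if and only if there is no stray $Q_\delta$ with $V_\delta$ of height zero.
\end{theorem}

Stray pointed groups do occur, in the very family that Theorem \ref{thm:main} excludes.

\begin{theorem}\label{thm:example}
For every prime $p$ there are infinitely many $q\equiv1\pmod p$ such that the principal $p$-block of the simple group $\PSL_{p^{30}+1}(q)$ has a stray pointed group. Conjecture \ref{conj:BG} is false for this block. If $p$ is odd, $m$ is not even $\cF$-invariant modulo $p$.
\end{theorem}

We should be clear about what is not proved. Theorem \ref{thm:example} shows that some hypothesis is needed in Theorem \ref{thm:main}(i), but it says nothing against (ii) or (iii). We do not settle divisibility or Sasaki's conjecture for arbitrary blocks.

Our method is to count fixed points modulo $p$ along chains of normalizers. This is how characteristic bisets are analyzed in \cite[\S5]{BLO} and \cite{RS}; here we apply it to Puig's local pointed groups. The paper is arranged as follows.
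\begin{enumerate}
\item[\S\ref{sec:prelim}] fixes notation and expresses the fixed points of $X$ in terms of $m$.
\item[\S\ref{sec:coherent}] introduces coherent functions and proves Theorem \ref{thm:formula}.
\item[\S\ref{sec:constrained}] rules out stray pointed groups under the hypotheses of Theorems \ref{thm:main} and \ref{thm:constrained}.
\item[\S\ref{sec:transfer}] treats cohomology, completing the proofs of those two theorems.
\item[\S\ref{sec:example}] constructs the example of Theorem \ref{thm:example}.
\end{enumerate}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local pointed groups}
Standard facts about blocks are taken from \cite{AKO,Lin,The}. Barker and Gelvin allow a complete local coefficient ring $\cO$ with residue field $\kk$. Neither $X$ nor $m$ changes on passing from $\cO$ to $\kk$, so we work over $\kk$.

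For $P\leq D$, let $e_P$ be the block of $\kk C_G(P)$ with $\br_P(\ell)\in\kk C_G(P)e_P$. Let $\cL$ be the set of local pointed groups $P_\gamma$ on $\cB$ such that $P\leq D$ and $\gamma$ is associated to $e_P$. For fixed $P$, these correspond to the simple $\kk C_G(P)e_P$-modules $V_\gamma$. All pointed groups below are taken from $\cL$. The only one with underlying group $D$ is $D_\lambda$, where $\ell\in\lambda$.

If $j\in\delta$ and $P\leq Q$, then $\br_P(j)\in\kk C_G(P)e_P$, and we set
\[
m(P_\gamma,Q_\delta):=\dim_\kk\br_P(j)V_\gamma .
\]
We put $m(P_\gamma,Q_\delta):=0$ if $P\not\leq Q$. Thus $m(P_\gamma)=m(P_\gamma,D_\lambda)$.

A morphism $\varphi\in\Hom_\cF(P,D)$ is conjugation by some $g\in G$ with ${}^g(P,e_P)=(\varphi P,e_{\varphi P})$. It sends $P_\gamma$ to $\varphi(P_\gamma):={}^g(P_\gamma)$, and it preserves relative multiplicities between pointed subgroups of $P$. A function on $\cL$ is \emph{$\cF$-invariant} if it takes the same value at $P_\gamma$ and at every $\varphi(P_\gamma)$. The function $m$ is at least invariant under $D$-conjugation.

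If $P$ is fully centralized, then $e_P$ has defect group $C_D(P)$ and fusion system $C_\cF(P)$. We say that $V_\gamma$ has \emph{height zero} if $\dim V_\gamma/|C_G(P):T|$ is a unit of $\ZZ_{(p)}$, where $T$ is a defect group of $e_P$. Every block has a simple module of height zero.

The subgroup $P$ is \emph{quasicentric} if $e_P$ is nilpotent, in which case $\cL$ has a unique member with underlying group $P$. Quasicentric subgroups are closed under $\cF$-conjugation and under passing to overgroups \cite{BCGLO}.

The biset $X$ is bifree, symmetric and $\cF$-generated, and $|X|/|D|$ is prime to $p$ (see \cite[\S2.4]{BG1}). We also need the theorem of Picaronny and Puig that $\tra_D^G(\ell)$ is a unit of $Z(\cB)$ (\cite{PP}; see \cite[\S6.15]{Lin}).

\subsection{Bisets as matrices}\label{subsec:matrices}
Let $\Rep(P)$ be the set of $D$-conjugacy classes in $\Hom_\cF(P,D)$, and let $Y$ be a bifree $\cF$-generated $(D,D)$-biset. If $\varphi(P)$ fixes the coset $yD$, there is a morphism $\psi$ with $\varphi(u)y=y\psi(u)$ for all $u\in P$. The class of $\psi$ depends only on the coset. Let $M_P(Y)_{\varphi,\psi}$ be the number of fixed cosets that give this class. We obtain a square matrix indexed by $\Rep(P)$, and
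\begin{equation}\label{eq:matrix}
M_P(Y)_{\varphi,\psi}=\frac{|{}^{\varphi\psi^{-1}}Y^{\psi P}|}{|C_D(\psi P)|},\qquad
M_P(Y\times_DY')=M_P(Y)M_P(Y').
\end{equation}
The $M_P$ extend linearly to the Grothendieck ring $\cA$ of such bisets, and together they are injective on $\cA$.

If $Y$ is transitive and $y\in Y$ has stabilizer $\{(u,\psi(u))\mid u\in P\}$, let $t_Y$ be the operator $\tra_P^D\circ\,\psi^*$ on $H^*(D,\kk)$. Extending linearly, $Y\mapsto t_Y$ is a ring homomorphism. On $H^*(\cF)$, the operator $t_Y$ is multiplication by $|Y|/|D|$. In particular $H^*(\cF)$ is contained in the image of every power of $t_X$.

Fix an $\cF$-characteristic biset $\Omega$ \cite[Proposition 5.5]{BLO}, and set $\pi:=|\Omega|/|D|$, which is prime to $p$. The image of $t_\Omega$ is $H^*(\cF)$. Stability and symmetry give
\begin{equation}\label{eq:Omega}
M_P(\Omega)_{\varphi,\psi}=|\Omega^P|/|C_D(\psi P)| .
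\end{equation}
Thus the rows of $M_P(\Omega)$ are all equal. Each has sum $|(\Omega/D)^P|\equiv\pi\pmod p$.

\subsection{Fixed points and multiplicities}
Fix $P\leq D$. For each $P_\gamma\in\cL$, let $i_\gamma$ be a primitive idempotent of $\kk C_G(P)$ with $i_\gamma V_\gamma\neq0$. Let $c_{\gamma\gamma'}:=\dim i_\gamma\kk C_G(P)i_{\gamma'}$ be the Cartan invariants.

\begin{lemma}\label{lem:marks}
For $\varphi\in\Hom_\cF(P,D)$ we have
\[
|{}^\varphi\!X^P|=\sum_\gamma m(\varphi(P_\gamma))\,w_\gamma,
\qquad\text{where }w_\gamma:=\sum_{\gamma'}c_{\gamma\gamma'}\,m(P_{\gamma'}).
\]
Each $w_\gamma$ is divisible by $|C_D(P)|$.
\begin{proof}
Let $g$ induce $\varphi$, and put $\ell':=g^{-1}\ell g$. Left multiplication by $g^{-1}$ maps $\cS$ onto $\ell'\kk G\ell$. It carries the action $a\mapsto\varphi(u)au^{-1}$ of $P$ to the conjugation action. Taking Brauer quotients gives
\[
|{}^\varphi\!X^P|=\dim\br_P(\ell')\,\kk C_G(P)\br_P(\ell).
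\]
The multiplicity of $i_\gamma$ in $\br_P(\ell')$ is $m(\varphi(P_\gamma))$, which gives the formula. Finally, $w_\gamma$ is the dimension of $i_\gamma\kk C_G(P)\br_P(\ell)$. This is a direct summand of $\kk C_G(P)$ as a right $\kk C_D(P)$-module, so it is free.
\end{proof}
\end{lemma}

Barker and Gelvin regard the existence of an invariant basis of units as a strengthening of Conjecture \ref{conj:BG}. The two are in fact equivalent.

\begin{prop}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item $X$ is $\cF$-characteristic.
\item $m$ is $\cF$-invariant.
\item $\cS$ has a $(D,D)$-invariant basis consisting of units.
\end{enumerate}
\begin{proof}
The implication (ii)$\Rightarrow$(iii) is part of \cite[Theorem 1.5]{BG2}, and (iii)$\Rightarrow$(i) is \cite[Proposition 8.7.11]{Lin}. Assume (i). Given $\varphi$, set $v_\gamma:=m(\varphi(P_\gamma))-m(P_\gamma)$. By Lemma \ref{lem:marks},
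\[
\sum_{\gamma,\gamma'}v_\gamma c_{\gamma\gamma'}v_{\gamma'}
=|X^{\varphi P}|-|{}^{\varphi^{-1}}\!X^{\varphi P}|-|{}^\varphi\!X^P|+|X^P|=0 .
\]
The Cartan matrix of a block is positive definite, so $v=0$.
\end{proof}
\end{prop}

\section{Coherent functions}\label{sec:coherent}

In this section $b$ is an arbitrary block. We begin with two facts about relative multiplicities. The second goes back to Puig (cf.\ \cite[\S20]{The}).

\begin{lemma}\label{lem:recursion}
If $P\leq N\leq N_Q(P_\gamma)$, then
\[
m(P_\gamma,Q_\delta)\equiv\sum_{\nu}m(P_\gamma,N_\nu)\,m(N_\nu,Q_\delta)\pmod p,
\]
where $N_\nu$ runs over the members of $\cL$ with underlying group $N$.
\begin{proof}
Decompose an element of $\delta$ into primitive idempotents of $\cB^N$. The local summands contribute exactly the right-hand side. A nonlocal summand $j$ is a sum of elements $\tra_S^N(a)$ with $S\lneq N$, and $\dim\br_P(j)V_\gamma$ reduces modulo $p$ to the trace of $\br_P(j)$ on $V_\gamma$. So it suffices to show that each $\br_P(\tra_S^N(a))$ has trace zero on $V_\gamma$.

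If $P\not\leq S$, this element is zero, because $P\trianglelefteq N$. Otherwise it is a sum of $|N:S|$ conjugates of $\br_P(a)$. These all have the same trace, since $N$ fixes the isomorphism class of $V_\gamma$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:vanishing}
If $P\lneq Q$ and $N_Q(P_\gamma)=P$, then $m(P_\gamma,Q_\delta)=0$.
\begin{proof}
Choose $a\in\cB^P$ so that $\br_P(a)$ acts as the identity on $V_\gamma$ and as zero on every other simple $\kk C_G(P)$-module. Then
\[
\br_P(\tra_P^Q(a))=\sum_{x\in N_Q(P)/P}{}^x\br_P(a)
\]
acts as the identity on $V_\gamma$, since only the trivial coset contributes. For $j\in\delta$, the element $j\tra_P^Q(a)j$ of the local ring $j\cB^Qj$ is killed by $\br_Q$, so it is nilpotent. It acts on $V_\gamma$ as the idempotent $\br_P(j)$ does. Hence $\br_P(j)V_\gamma=0$.
\end{proof}
\end{lemma}

\begin{definition}
A function $f:\cL\to\FF_p$ is \emph{coherent} if
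\[
f(P_\gamma)=\sum_\nu m(P_\gamma,N_\nu)f(N_\nu)\qquad\text{whenever }P\leq N\leq N_D(P_\gamma).
\]
\end{definition}

By Lemma \ref{lem:recursion}, the reduction of $m$ is coherent. Let $\cT$ be the set of all $Q_\delta$ with $N_D(Q_\delta)=Q$. It consists of $D_\lambda$ and the stray pointed groups.

\begin{prop}\label{prop:expansion}
Every coherent, $D$-conjugation invariant function $f$ satisfies
\[
f(P_\gamma)=\sum_{Q_\delta\in\cT}m(P_\gamma,Q_\delta)f(Q_\delta).
\]
\begin{proof}
Call the right-hand side $f'(P_\gamma)$. If $P\leq N\leq N_D(P_\gamma)$, then $N$ acts on $\cT$ by conjugation and preserves the summands. So we may restrict the sum to the fixed points of $N$, which are the $Q_\delta\in\cT$ with $N\leq Q$. Applying Lemma \ref{lem:recursion} to each of these shows that $f'$ is coherent.

By Lemma \ref{lem:vanishing}, $f$ and $f'$ agree on $\cT$. Off $\cT$, a coherent function is determined by its values at larger subgroups. Thus $f=f'$ by downward induction.
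\end{proof}
\end{prop}

We obtain an $\cF$-invariant coherent function by averaging $m$ over $\Omega$. Writing $\iota$ for the inclusion of $P$ in $D$, set
\begin{equation}\label{eq:y}
y(P_\gamma):=\sum_{\psi\in\Rep(P)}M_P(\Omega)_{\iota,\psi}\,m(\psi(P_\gamma))\in\ZZ,
\qquad d:=\pi^{-1}y\bmod p .
\end{equation}

\begin{lemma}\label{lem:d}
The function $y$ is $\cF$-invariant. The function $d$ is coherent, and $d(D_\lambda)=1$.
\begin{proof}
Invariance holds because the rows of $M_P(\Omega)$ are equal. The value $y(D_\lambda)$ is a row sum of $M_D(\Omega)$, so $d(D_\lambda)=1$.

For coherence, write $y(P_\gamma)=\sum m(\psi_\omega(P_\gamma))$. Here the sum is over the cosets $\omega D\in(\Omega/D)^P$, and $u\omega=\omega\psi_\omega(u)$ for $u\in P$. Let $P\leq N\leq N_D(P_\gamma)$. For $x\in N$ we have $\psi_{x\omega}(u)=\psi_\omega(x^{-1}ux)$, so $N$ permutes the cosets and preserves the summands. Modulo $p$ we may therefore sum over $(\Omega/D)^N$. For these cosets $\psi_\omega$ is defined on $N$, and Lemma \ref{lem:recursion} gives
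\[
m(\psi_\omega(P_\gamma))\equiv\sum_\nu m(P_\gamma,N_\nu)\,m(\psi_\omega(N_\nu))\pmod p .
\]
Summing over $(\Omega/D)^N$ finishes the proof.
\end{proof}
\end{lemma}

To see where $d$ vanishes, we use a familiar computation with central characters.

\begin{lemma}\label{lem:height}
Let $c$ be a block of $\kk H$ of defect $a$, let $T\leq H$ be a $p$-subgroup, and let $j\in(\kk Hc)^T$ be an idempotent. Let $\mu\in\kk$ be the scalar by which $\tra_T^H(j)$ acts on the simple $\kk Hc$-modules. If $|T|<p^a$, then $\mu=0$. If $|T|=p^a$, then for every simple $\kk Hc$-module $V$ we have, in $\kk$,
\[
\dim jV=\mu\cdot\frac{\dim V}{|H:T|}.
\]
\begin{proof}
If $\mu\neq0$, then $c$ is a relative trace from $T$, so $|T|\geq p^a$.

Suppose that $|T|=p^a$. Lift $j$ to a $T$-fixed idempotent $\hat\jmath$ over a splitting $p$-modular system. Let $\chi$ be an irreducible character of $c$, with central character $\omega_\chi$. Then
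\[
|H:T|\,\chi(\hat\jmath)=\chi(\tra_T^H\hat\jmath)=\omega_\chi(\tra_T^H\hat\jmath)\,\chi(1).
\]
Hence $\chi(\hat\jmath)$ reduces to $\mu\,\chi(1)/|H:T|$. This is the required identity for the reduction modulo $p$ of a lattice affording $\chi$. Both sides of the identity are additive over composition factors, and the decomposition map is surjective. The result follows.
\end{proof}
\end{lemma}

\begin{prop}\label{prop:dvalue}
Let $\mu_0\in\kk^\times$ be the scalar by which $\tra_D^G(\ell)$ acts on the simple $\cB$-modules. Let $\Rep^0(P)\subseteq\Rep(P)$ consist of the classes with fully centralized image, and let $T$ be a defect group of $e_P$. Then $|\Rep^0(P)|$ is prime to $p$, and
\[
d(P_\gamma)=\frac{\mu_0}{|\Rep^0(P)|}\cdot\frac{\dim V_\gamma}{|C_G(P):T|}.
\]
\begin{proof}
By \eqref{eq:Omega}, the integers $M_P(\Omega)_{\iota,\psi}$ have a common value $\kappa$ for $\psi\in\Rep^0(P)$, and are divisible by $p$ otherwise. So $\kappa\,|\Rep^0(P)|\equiv\pi\pmod p$, and
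\[
d(P_\gamma)=|\Rep^0(P)|^{-1}\sum_{\psi\in\Rep^0(P)}m(\psi(P_\gamma)).
\]

We have $\br_P(\tra_D^G\ell)=\sum\br_P({}^g\ell)$, summed over $gD\in(G/D)^P$. The term for $gD$ lies in the block $e_P$ if $\psi:u\mapsto g^{-1}ug$ belongs to $\cF$, and is annihilated by $e_P$ otherwise. The $C_G(P)$-orbits of cosets of the first kind correspond to $\Rep(P)$. The stabilizer of $gD$ in $C_G(P)$ is $T_\psi:={}^gC_D(\psi P)$. Putting $j_\psi:=\br_P({}^g\ell)$, we get
\[
\br_P(\tra_D^G\ell)\,e_P=\sum_{\psi\in\Rep(P)}\tra_{T_\psi}^{C_G(P)}(j_\psi).
\]
The left side acts on $V_\gamma$ as $\mu_0$, and $\dim j_\psi V_\gamma=m(\psi(P_\gamma))$. Also $|T_\psi|\leq|T|$, with equality exactly when $\psi\in\Rep^0(P)$. By Lemma \ref{lem:height},
\[
\sum_{\psi\in\Rep^0(P)}m(\psi(P_\gamma))=\mu_0\,\frac{\dim V_\gamma}{|C_G(P):T|}.\qedhere
\]
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
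The stated properties of $d$ are Lemma \ref{lem:d} and Proposition \ref{prop:dvalue}. The formula is Proposition \ref{prop:expansion} with $f=d$.

If there is no stray of height zero, the formula gives $m\equiv d$, so $m$ is invariant modulo $p$. Conversely, if $m$ is invariant modulo $p$, then $m\equiv d$ by \eqref{eq:y}. Since $m$ vanishes at every stray by Lemma \ref{lem:vanishing}, so does $d$.
\end{proof}

\begin{cor}\label{cor:quasicentric}
If $Q_\delta$ is stray, then $C_D(Q)\leq Q$ and $Q$ is not quasicentric. If $P$ is quasicentric, then $m(P_\gamma)$ is prime to $p$.
\begin{proof}
The group $C_D(Q)$ fixes $\delta$, so it lies in $Q$. If $Q$ were quasicentric, then $\delta$ would be unique, and $N_D(Q_\delta)=N_D(Q)\gneq Q$.

Thus no stray lies above a quasicentric $P$, and $m(P_\gamma)\equiv d(P_\gamma)$. This is nonzero, as the unique simple module of $e_P$ has height zero.
\end{proof}
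\end{cor}

\begin{cor}\label{cor:nostray}
If there is no stray of height zero, then conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} hold.
\begin{proof}
We have $m\equiv d\pmod p$, and the congruence for $|{}^\varphi\!X^P|$ follows from Lemma \ref{lem:marks}. Choose $\gamma$ with $V_\gamma$ of height zero. Then $m(P_\gamma)$ and $m(\varphi(P_\gamma))$ are both prime to $p$, so
\[
|{}^\varphi\!X^P|\geq m(\varphi(P_\gamma))\,c_{\gamma\gamma}\,m(P_\gamma)>0.\qedhere
\]
\end{proof}
\end{cor}

\section{Constrained centralizers}\label{sec:constrained}

Set $Z:=\Omega_1Z(D)$. Recall that a fusion system on $D$ is \emph{constrained} if it has a normal subgroup $O$ with $C_D(O)\leq O$. The next lemma is an application of Thompson's $A\times B$ lemma.

\begin{lemma}\label{lem:thompson}
Suppose that $C_\cF(Z)$ is constrained. Let $P\leq D$, and assume either that $C_D(P)\leq P$, or that $p$ is odd and $\Omega_1C_D(P)\leq P$. Then $P$ is quasicentric.
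\begin{proof}
In both cases $Z\leq P$. Replacing $(G,b)$ by $(C_G(Z),e_Z)$ changes neither $D$ nor $e_P$, so we may assume that $\cF$ itself is constrained. Let $O$ be normal in $\cF$ with $C_D(O)\leq O$.

Choose an isomorphism $P\to P'$ in $\cF$ with $P'$ fully centralized. It extends to a morphism on $PO$ that normalizes $O$. Hence $C_O(P')\leq P'$ in the first case, and $\Omega_1C_O(P')\leq P'$ in the second.

We must show that every $p'$-automorphism in $C_\cF(P')$ of a subgroup $S\leq C_D(P')$ is trivial. Such an automorphism extends to some $\alpha\in\Aut_\cF(SP'O)$ that centralizes $P'$ and normalizes $O$. We may take $\alpha$ to have $p'$-order. Then $\alpha$ centralizes $C_O(P')$. This is clear in the first case. In the second it follows because, for odd $p$, a $p'$-automorphism of a $p$-group that is trivial on $\Omega_1$ is trivial \cite[Theorem 5.3.10]{Gor}.

By the $A\times B$ lemma \cite[Theorem 5.3.4]{Gor}, $\alpha$ centralizes $O$. Therefore $[SP'O,\alpha]\leq C_D(O)\leq O$, and coprime action gives $\alpha=1$.
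\end{proof}
\end{lemma}

By Corollary \ref{cor:quasicentric}, there are then no strays at all. Corollary \ref{cor:nostray} now proves the first assertion of Theorem \ref{thm:constrained}.

The hypothesis holds whenever $C_G(Z)$ has a normal $p$-subgroup $O$ with $C_D(O)\leq O$. For simple groups of Lie type in characteristic $p$, and $D\neq1$, this follows from the Borel--Tits theorem \cite[\S3.1]{GLS}. For a block of weight $w$ of a symmetric group, $D$ is a Sylow subgroup of $C_p\wr S_w$. Then $Z$ contains the product of the $w$ disjoint $p$-cycles, and we may take $O$ to be the base group. The following criterion applies far more widely.

\begin{prop}\label{prop:sections}
Suppose that no quasisimple section of $C_G(Z)$ has centre of order divisible by $p$. Then $C_\cF(Z)$ is constrained.
\begin{proof}
We use the two Fong reductions, both of which preserve the defect group and the fusion system (\cite[Part IV, \S6]{AKO}, \cite{Kes}). Let $c$ be a block of $\kk H$ that covers a block $c_0$ of $N\trianglelefteq H$. The first reduction replaces $H$ by the stabilizer of $c_0$. If $c_0$ is $H$-stable of defect zero, the second replaces $H$ by a central $p'$-extension of $H/N$.

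Consider blocks $c$ of groups $H$ such that $c$ has defect group $D$ and fusion system $C_\cF(Z)$, the subgroup $Z$ is central in $H$, and no quasisimple section of $H$ has centre of order divisible by $p$. The block $e_Z$ of $C_G(Z)$ is an example. Both reductions preserve these conditions. Choose an example with $|H:O_{p'}(Z(H))|$ minimal.

Let $N:=O_{p'}(F(H))E(H)$. By the first reduction, the block $c_0$ of $N$ covered by $c$ is $H$-stable, so it has defect group $D\cap N$. If this normal subgroup of $D$ were nontrivial, it would meet $Z\leq Z(H)$ nontrivially, and $p$ would divide $|Z(N)|$. But the components of $H$ have centres of order prime to $p$, so $Z(N)$ is a $p'$-group. Thus $c_0$ has defect zero.

The second reduction and minimality now give $N=O_{p'}(Z(H))$. Hence $F^*(H)=O_p(H)\times N$, and so $C_D(O_p(H))\leq O_p(H)$. As $O_p(H)$ is normal in the fusion system of $c$, we are done.
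\end{proof}
\end{prop}

Let $p\geq5$. The simple groups whose Schur multiplier has order divisible by $p$ are $\PSL_n(q)$ with $p\mid\gcd(n,q-1)$ and $\PSU_n(q)$ with $p\mid\gcd(n,q+1)$ \cite[\S6.1]{GLS}. These involve $\PSL_p(q)$ and $\PSU_p(q)$, respectively. So Proposition \ref{prop:sections} shows that Theorem \ref{thm:main} follows from Theorem \ref{thm:constrained}.

\section{The transfer}\label{sec:transfer}

It remains to prove the cohomological assertions of Theorem \ref{thm:constrained}. We start with the one that holds at every prime.

\begin{prop}\label{prop:power}
If there is no stray of height zero, then some power of $t_X$ has image $H^*(\cF)$.
\begin{proof}
By Corollary \ref{cor:nostray} and \eqref{eq:matrix}, the rows of $M_P(X)$ are congruent modulo $p$. The row sums of $M_P(\Omega)$ are congruent to $\pi$. So $E:=\pi X-\Omega\times_DX$ satisfies $M_P(E)\equiv0\pmod p$ for all $P$, and $M_P(E^N)\equiv0\pmod{p^N}$.

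The $M_P$ embed $\cA$ in a free abelian group of finite rank. Hence $E^N\in p\cA$ for large $N$, and $t_E^N=0$. On $H^*(D,\kk)/H^*(\cF)$ the operator $t_\Omega$ is zero, so $t_E$ acts there as $\pi t_X$. Thus $t_X^N$ has image in $H^*(\cF)$. The reverse inclusion was noted in \S\ref{subsec:matrices}.
\end{proof}
\end{prop}

To remove the power we need more than a congruence. For quasicentric $P$, write $V_P$, $m(P)$ and $y(P)$, omitting the unique point from the notation. We show that on these subgroups $m$ and $y$ differ by the fixed-point function of a virtual $D$-set.

\begin{lemma}\label{lem:U}
For any block there is a $\ZZ_{(p)}$-linear combination $U$ of finite $D$-sets such that $|U^P|\,m(P)=y(P)$ for all quasicentric $P$.
\begin{proof}
For $S\leq D$, call an idempotent $j\in\cB^S$ \emph{admissible} if $\br_Q(j)\in\kk C_G(Q)e_Q$ for all $Q\leq S$. For such $j$, define a function on the quasicentric subgroups by
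\[
F_{S,j}(P):=\sum_{xS\in(D/S)^P}\dim\br_P({}^xj)V_P .
\]
For quasicentric $Q$, let $F_Q:=F_{Q,j}$, where $j$ lies in the unique point of $Q$ in $\cL$. Let $\Lambda$ be the $\ZZ_{(p)}$-span of the $F_Q$.

By a theorem of Puig \cite[5.12.20]{Lin}, each primitive summand of an admissible $j\in\cB^S$ has the form $\tra_Q^S(j')$. Here $j'$ is a primitive local idempotent of $\cB^Q$ whose conjugates under $S/Q$ are mutually orthogonal. As $j'\leq j$, the point of $j'$ is associated to $e_Q$. This summand contributes $F_{Q,j'}$ to $F_{S,j}$. The contribution is $F_Q$ if $Q$ is quasicentric, and zero otherwise. Hence $F_{S,j}\in\Lambda$.

For quasicentric $S$, the same argument shows that $F_{S,\ell}-m(S)F_S$ is a combination of functions $F_Q$ with $Q\lneq S$. Since $m(S)$ is prime to $p$ by Corollary \ref{cor:quasicentric}, induction shows that $\Lambda$ is spanned by the functions
\[
F_{S,\ell}:P\mapsto|(D/S)^P|\,m(P).
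\]

It remains to see that $y\in\Lambda$. Take a $D$-orbit on $\Omega/D$, and let $S$ be the stabilizer of one of its points $\omega D$. The morphism $\psi_\omega:S\to D$ is induced by some $g\in G$, and $g^{-1}\ell g\in\cB^S$ is admissible. The orbit contributes $F_{S,g^{-1}\ell g}$ to $y$. So $y\in\Lambda$, as required.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:constrained}]
The first assertion was proved in \S\ref{sec:constrained}, and the case $p=2$ follows from Proposition \ref{prop:power}. Let $p$ be odd.

Suppose that $P\leq D$ is not quasicentric. By Lemma \ref{lem:thompson}, there is an element $x\in C_D(P)\setminus P$ of order $p$. Restriction from $P\times\langle x\rangle$ to $P$ is surjective in cohomology, and its composite with the transfer is multiplication by $p$. So the transfer from $P$ to $P\times\langle x\rangle$ is zero, and hence $\tra_P^D=0$. Thus $t_Y=0$ for every transitive biset $Y$ whose stabilizer is a twisted diagonal of a nonquasicentric subgroup.

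Let $[U]\in\ZZ_{(p)}\otimes\cA$ be obtained from the $U$ of Lemma \ref{lem:U} by replacing each orbit $D/S$ with $D\times_SD$. The matrix $M_P([U])$ is diagonal, with entries $|U^{\varphi P}|$. The operator $t_{[U]}$ is multiplication by $|U^D|=y(D)$, which is nonzero in $\kk$.

Now let $P$ be quasicentric, and let $c$ be the Cartan invariant of $e_P$. By Lemma \ref{lem:marks},
\[
M_P(X)_{\varphi,\psi}=m(\varphi P)\,r_\psi,\qquad\text{where }r_\psi:=c\,m(\psi P)/|C_D(\psi P)| .
\]
Using Lemma \ref{lem:U} for the first equality, and \eqref{eq:Omega} and \eqref{eq:y} for the second, we find
\[
M_P([U]\times_DX)_{\varphi,\psi}=y(P)\,r_\psi=M_P(\Omega\times_DX)_{\varphi,\psi}.
\]
So $[U]\times_DX-\Omega\times_DX$ has fixed-point number zero at every twisted diagonal of a quasicentric subgroup. Quasicentric subgroups are closed under overgroups. Considering a maximal stabilizer, we see that this difference involves only orbits whose stabilizers are twisted diagonals of nonquasicentric subgroups. It therefore acts as zero on cohomology, and
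\[
y(D)\,t_X=t_\Omega\,t_X .
\]
The image of $t_X$ thus lies in $H^*(\cF)$, and the reverse inclusion always holds.
\end{proof}

\section{A stray pointed group}\label{sec:example}

We now prove Theorem \ref{thm:example}. We need a subgroup $Q$ whose centralizer in $G$ is large, placed inside a Sylow subgroup $D$ so that its normalizer in $D$ is very small.

Let $\Gamma$ and $\Gamma^+$ be opposite Sylow $p$-subgroups of $\Sp_{10}(p)$, so that $\Gamma^+\cap N_{\Sp_{10}(p)}(\Gamma)=1$. Let $q$ be any prime congruent to $1$ modulo the exponent of $\Gamma$. Then $\FF_q$ is a splitting field for $\Gamma$, we have $p\mid q-1$, and $4\mid q-1$ if $p=2$. Let $\mu$ be the Sylow $p$-subgroup of $\FF_q^\times$.

Let $W:=\FF_q^{p^5}$, and let $R:=\mu\circ p^{1+10}_+\leq\GL(W)$ act absolutely irreducibly. Then
\[
N_{\GL(W)}(R)/R\FF_q^\times\cong\Sp_{10}(p)
\]
by \cite[\S4.6]{KL}. Let $Q$ and $Q^+$ be the Sylow $p$-subgroups of $N_{\GL(W)}(R)$ that lie over $\Gamma$ and $\Gamma^+$. Then $Q/R=\Gamma$ and $N_{Q^+}(Q)=R$. Choose a Sylow $p$-subgroup $D_0$ of $\GL(W)$ that contains $Q^+$. Then $N_{D_0}(R)=Q^+$.

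Put $V:=W\otimes\FF_q\Gamma$, which has dimension $n:=p^{30}$. Embed $Q$ in $H:=\GL(V)$ by
\[
g(w\otimes x):=gw\otimes\bar gx\qquad(g\in Q,\ w\in W,\ x\in\Gamma),
\]
where $\bar g$ is the image of $g$ in $\Gamma$.

Let $\Sigma$ be a Sylow $p$-subgroup of the symmetric group on $\Gamma$ that contains the left translations. Choose a lift $\hat x\in Q$ of each $x\in\Gamma$, with $\hat1=1$. Define $D\leq H$ to consist of the maps
\[
w\otimes x\mapsto a_xw\otimes\sigma(x),\qquad
\sigma\in\Sigma,\quad a_x\in\widehat{\sigma(x)}\,D_0\,\hat x^{-1}.
\]
Then $D\cong D_0\wr\Sigma$ has order $|\mu|^n(n!)_p$, so it is a Sylow $p$-subgroup of $H$. As $R\leq D_0$, we have $Q\lneq D$.

An element of $C_H(Q)$ commutes with $R\otimes1$, so it has the form $1\otimes h$. The map $h$ then commutes with the left translations of $\FF_q\Gamma$. Therefore
\begin{equation}\label{eq:centralizer}
C_H(Q)\cong\prod_\chi\GL_{\chi(1)}(q).
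\end{equation}
Here $\chi$ runs over the irreducible representations of $\Gamma$ over $\FF_q$, and $\chi(1)$ denotes the degree. The factor indexed by $\chi$ acts nontrivially only on the tensor product of $W$ with the $\chi$-isotypic part of $\FF_q\Gamma$.

For $\theta\in\Hom(\Gamma,\mu)$, let $n_\theta\in D$ act on each $W\otimes x$ as the scalar $\theta(x)$. It normalizes $Q$, and it permutes the factors of \eqref{eq:centralizer} by $\chi\mapsto\chi\theta^{-1}$.

\begin{lemma}\label{lem:normalizer}
Every element of $N_D(Q)$ lies in $Qn_\theta$ for some $\theta\in\Hom(\Gamma,\mu)$.
\begin{proof}
Let $s\in N_D(Q)$. After multiplying by an element of $Q$, we may assume that $s$ stabilizes $W\otimes1$. It acts there as some $a\in D_0$. Let $\alpha$ be the automorphism of $Q$ induced by $s$.

The subgroup $R$ is the kernel of the action of $Q$ on the set of summands $W\otimes x$, so $\alpha(R)=R$. Restricting to $W\otimes1$ gives $\alpha(r)=ara^{-1}$ for all $r\in R$. Hence $a\in N_{D_0}(R)=Q^+$.

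For $g\in Q$, the elements $\alpha(g)$ and $aga^{-1}$ of $\GL(W)$ induce the same automorphism of $R$, so they differ by a scalar. Thus $a$ normalizes $Q\FF_q^\times$, and with it the unique Sylow $p$-subgroup $Q$ of that group. So $a\in N_{Q^+}(Q)=R$.

Multiplying $s$ by an element of $R$, we may assume that $a=1$. Then $\alpha(g)=\theta(\bar g)g$ for some $\theta\in\Hom(\Gamma,\mu)$. For all $g\in Q$ and $w\in W$,
\[
s(gw\otimes\bar g)=sg(w\otimes1)=\alpha(g)(w\otimes1)=\theta(\bar g)\,gw\otimes\bar g .
\]
Hence $s=n_\theta$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:module}
The principal block of $C_H(Q)$ has a simple module $M$ whose isomorphism class has stabilizer $Q$ in $N_D(Q)$. If $p$ is odd, $M$ may be chosen of dimension prime to $p$.
\begin{proof}
The group $\Gamma$ maps onto the unitriangular group of the Levi subgroup $\GL_5(p)$. Taking the upper left and lower right $3\times3$ corners, it maps onto a direct product $\Gamma/K_1\times\Gamma/K_2$ of two nonabelian groups of order $p^3$. In particular $K_1K_2=\Gamma$. Let $\chi_i$ be an irreducible representation of degree $p$ inflated from $\Gamma/K_i$.

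No $\theta$ carries $\chi_1$ to $\chi_2$, because $K_1$ acts by scalars in $\chi_1\theta$ and irreducibly in $\chi_2$. If $\theta$ fixes both $\chi_1$ and $\chi_2$, it is trivial on $K_1K_2=\Gamma$. So only $\theta=1$ stabilizes the set $\{\chi_1,\chi_2\}$.

Consider the permutation module of $\GL_p(q)$ on the points of projective space. The action is doubly transitive of degree divisible by $p$, so the module has a local endomorphism ring. It therefore lies in the principal block. Let $Y$ be a nontrivial composition factor. For odd $p$, the heart of the permutation module is simple \cite{Mor}, so we may take
\[
\dim Y=\frac{q^p-1}{q-1}-2\equiv-2\pmod p .
\]

Let $M$ be the outer tensor product over the factors of \eqref{eq:centralizer} that has $Y$ at $\chi_1$ and at $\chi_2$, and the trivial module elsewhere. If $n_\theta$ fixes the class of $M$, it stabilizes the set of factors that act nontrivially on $M$. Hence $\theta=1$, and Lemma \ref{lem:normalizer} completes the proof.
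\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Embed $H$ in $G:=\SL(V\oplus\FF_q)$ by $h\mapsto(h,\det h^{-1})$. The index is
\[
|G:H|=q^n\,\frac{q^{n+1}-1}{q-1}\equiv n+1\equiv1\pmod p,
\]
so $D$ is a Sylow $p$-subgroup of $G$. The $Q$-module $V$ has no one-dimensional constituent, so $C_G(Q)=C_H(Q)$.

Let $b$ be the principal block of $G$. By Brauer's third main theorem, $e_Q$ is the principal block of $C_G(Q)$. So $M=V_\delta$ for some $Q_\delta\in\cL$, and $Q_\delta$ is stray by Lemma \ref{lem:module}. By Lemma \ref{lem:vanishing}, $m(Q_\delta)=0$.

On the other hand, $\br_Q(\tra_D^G\ell)$ acts invertibly on $V_\delta$. So $\br_Q({}^g\ell)V_\delta\neq0$ for some $gD\in(G/D)^Q$. That is, $m(\psi(Q_\delta))>0$ for some $\psi\in\Hom_\cF(Q,D)$. Thus $m$ is not $\cF$-invariant, and $X$ is not $\cF$-characteristic by Proposition \ref{prop:equiv}. If $p$ is odd, then $V_\delta$ has height zero, so $m$ is not invariant modulo $p$ by Theorem \ref{thm:formula}.

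Finally, $Z(G)$ is a $p'$-group. The principal blocks of $G$ and $\PSL_{n+1}(q)$ are therefore isomorphic as interior $D$-algebras, with the same fusion system and the same action of that system on local points. The conclusions pass to the simple group.
\end{proof}

\end{document}
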